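\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{thmsub}[equation]{Theorem}
\newtheorem{propsub}[equation]{Proposition}
\newtheorem{lemsub}[equation]{Lemma}
\newtheorem{claimsub}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defnsub}[equation]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\fo}{\mathfrak o}
\newcommand{\Sig}{\mathfrak S}
\newcommand{\gM}{\mathfrak M}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\GK}{\mathcal G_K}
\newcommand{\Gi}{\mathcal G_{K_\infty}}
\newcommand{\vphi}{\varphi}
\newcommand{\ip}{[\tfrac1p]}
\newcommand{\T}{\underline T}
\newcommand{\bb}{\mathbf b}
\newcommand{\red}{\mathrm{red}}
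\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\title[Crystalline deformation rings and Schubert calculus]{Crystalline deformation rings over ramified fields\\ and Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Qp$ not containing $\zeta_p$, possibly wildly ramified, and let $\bar\rho$ be a sufficiently general $n$-dimensional mod $p$ representation of its Galois group with small Serre weight. We describe the crystalline deformation rings of $\bar\rho$ in the regular Hodge types in $[0,p-2]$ of least total weight. The Frobenius matrices of the lifts are Wronskian matrices, and the generic fiber is a finite flat cover of an open polydisc whose degree is a Littlewood--Richardson number.

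When $K$ is tamely ramified, the connected components correspond to the solutions of a Schubert problem at the roots of unity, provided that this problem is transversal mod $p$. For example, in dimension two and weight three the number of non-ordinary components is a power of a Catalan number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Kisin's form of the Taylor--Wiles method reduces modularity lifting to a local problem: to find the connected components of the generic fiber of a crystalline deformation ring. For two-dimensional Barsotti--Tate representations the answer is very simple. However ramified the base field may be, at most one component consists of non-ordinary lifts \cite{Ki3,Gee,Im}. Kim \cite{Kim} reproved this by deforming representations of the Galois group of a Kummer tower, and named higher weights as a motivation.

In this paper we use such deformations to find the components in a range of higher weights, in any dimension. The answer is given by Schubert calculus.

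We first fix notation. Let $p$ be odd and $2\le n\le p-1$. Let $K/\Qp$ be finite, with residue field $k$, ramification index $e$, uniformizer $\pi$ and absolute Galois group $\GK$. Let $E/\Qp$ be a finite extension containing all conjugates of $K$, with integers $\fo$, uniformizer $\varpi$ and residue field $\F$. The letters $\sigma$ and $j$ denote embeddings $K\to E$ and $k\to\F$. We write $\sigma|j$ if $\sigma$ induces $j$, and put $z_\sigma:=\sigma(\pi)$. By a \emph{partition} we mean a sequence of integers $p-1-n\ge\alpha_1\ge\dots\ge\alpha_n\ge0$, and we put
\[
d_i(\alpha):=\alpha_{n+1-i}+i-1,\qquad\text{so that}\qquad 0\le d_1(\alpha)<\dots<d_n(\alpha)\le p-2 .
\]
Given $\bar\rho:\GK\to\GL_n(\F)$ and partitions $\lambda=(\lambda_\sigma)$, let $R^\lambda$ be the framed deformation ring for crystalline lifts with $\sigma$-labelled Hodge--Tate weights $d_i(\lambda_\sigma)$. The cyclotomic character has weight $1$.

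We call $\bar\rho$ \emph{cyclotomic-free} if $\bar\rho$ and $\bar\rho(1)$ have no common Jordan--H\"older factor. (This forces $\zeta_p\notin K$.) For partitions $\nu=(\nu_j)$, we define in \S\ref{ss:def} what it means for $\bar\rho$ to be \emph{Wronskian of weight $\nu$}. This is a genericity condition. Indeed, let $e\ge2$ and let $\bar\rho$ be cyclotomic-free and upper triangular, with distinct diagonal characters $\bar\chi_n,\dots,\bar\chi_1$ given on inertia by
\[
\bar\chi_i|_{I_K}=\textstyle\prod_j\omega_j^{\nu_{j,n+1-i}+e(i-1)},
\]
where the $\omega_j$ are the fundamental characters. This is the shape of a general representation of Serre weight $\nu$; compare \cite[\S5.5]{EG}. Then $\bar\rho$ is Wronskian of weight $\nu$ as soon as its successive extension classes avoid finitely many hyperplanes (Proposition~\ref{prop:tri}).

We say that $\lambda$ is \emph{minimal} if $\sum_{\sigma|j}|\lambda_\sigma|=|\nu_j|$ for all $j$. No lift with non-negative weights has smaller total weight (Lemma~\ref{lem:max}). Let $c_j$ be the multiplicity of $V_{\nu_j}$ in $\bigotimes_{\sigma|j}V_{\lambda_\sigma}$, where $V_\alpha$ is the irreducible representation of $\GL_n(\mathbb C)$ with highest weight $\alpha$. Put $c:=\prod_jc_j$.

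\begin{thm}\label{thm:ring}
Let $\bar\rho$ be cyclotomic-free and Wronskian of weight $\nu$, and let $\lambda$ be minimal. Then $R^\lambda\ne0$ if and only if $c\ne0$. In that case the following hold.
\begin{enumerate}
\item $R^\lambda$ is finite over a subring $\Lambda$ which is a power series ring over $\fo$, the module $R^\lambda\ip$ is locally free of rank $c$ over $\Lambda\ip$, and $(R^\lambda/\varpi)_\red=\Lambda/\varpi$.
\item If $|\lambda_\sigma|\le1$ for all $\sigma$, then $R^\lambda$ is a complete intersection.
\end{enumerate}
\end{thm}

The proof gives a presentation of $R^\lambda$, up to formal variables, as a transversal slice of a family of Schubert intersections (Claim~\ref{clm:iso}). From it we read off the components.

In the Grassmannian of $n$-dimensional spaces of polynomials of degree $\le p-2$, let $\Omega_\alpha(z)$ be the Schubert variety of spaces with a basis satisfying $\ord_zf_i\ge d_i(\alpha)$. Let $\Omega^\alpha$ be the Schubert variety of spaces with a basis satisfying $\deg f_i\le d_i(\alpha)$. Suppose that $p\nmid e$, and fix one $z_j$ among the $z_\sigma$ with $\sigma|j$. The reductions $\zeta_\sigma\in\F$ of $z_\sigma/z_j$ then run through the $e$th roots of unity, and we put
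\[
\overline\Omega:=\prod_j\Bigl(\Omega^{\nu_j}\cap\bigcap_{\sigma|j}\Omega_{\lambda_\sigma}(\zeta_\sigma)\Bigr).
\]
This is a finite $\F$-scheme of length $c$.

\begin{thm}\label{thm:comp}
Keep the hypotheses of Theorem~\ref{thm:ring}, and assume that $c\ne0$.
\begin{enumerate}
\item Assume that $p\nmid e$. The number of geometric connected components of $\Spec R^\lambda\ip$ lies between $\#\overline\Omega(\overline\F)$ and $c$. If $\overline\Omega$ is reduced, there are exactly $c$ of them, indexed by $\overline\Omega(\overline\F)$. This is the case if each $\nu_j$ has $n$ equal parts and $p$ lies outside a finite set depending only on $n$, $e$ and the $\nu_j$.
\item Assume that $c<p$, with $K$ arbitrary. Then $\bar\rho$ lies on only one irreducible component of the special fiber of the crystalline Emerton--Gee stack of weight $\lambda$. At every $\overline\F$-point of a dense open subset of this component, the generic fiber of the deformation ring of weight $\lambda$ has exactly $c$ geometric connected components.
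\end{enumerate}
Whenever there are $c$ components, their closures become formally smooth over $\fo$ after enlarging $E$.
\end{thm}

Here is the first case beyond weight two. The residual representations in it are twists of reductions of Barsotti--Tate representations.

\begin{cor}\label{cor:cat}
Let $n=2$ and $e=2r$, and let $\bar\rho$ be cyclotomic-free and Wronskian of weight $\nu_j=(r,r)$. Assume that $p$ lies outside a finite set depending only on $e$; for $e=4$ it suffices that $p\ge5$. Then the space of crystalline lifts of $\bar\rho$ with Hodge--Tate weights $\{0,2\}$ at every embedding has exactly
\[
\Bigl(\frac1{r+1}\binom{2r}{r}\Bigr)^{[k:\F_p]}
\]
geometric connected components, and all of them are non-ordinary. They are indexed by $[k:\F_p]$-tuples of rational functions of degree $r+1$ with critical set $\mu_e$, each taken up to automorphisms of the target.
\end{cor}

Let us compare this with earlier work. Bartlett \cite{Ba1,Ba2} modelled the \emph{special fibers} of crystalline deformation spaces on degenerations of products of flag varieties. Pham and Yin \cite{PY} extended this to the range $\sum_{\sigma|j}(h_\sigma-1)\le p-1$ (strictly for some $j$), where $h_\sigma$ is the largest difference of weights at $\sigma$. In these ranges, the appearance of Littlewood--Richardson numbers as Breuil--M\'ezard multiplicities is due to them. A multiplicity only bounds the number of components from above. Our range is also different. For the weights $\{0,1,\dots,n-2,n\}$ at every embedding we allow $e\le n(p-1-n)$, while the bound above reads $e\le(p-1)/(n-1)$. If most $\lambda_\sigma$ vanish, we need no bound on $e$.

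Bartlett, Le Hung and Levin \cite{BLL} prove potential diagonalizability for $n=3$ and weights $\{0,1,2\}$ over any $K$. For $n=2$ and $K=\Qp$, components in large weight or wild type are studied in \cite{Ro,An}. The Schubert problems that occur here are those of Eisenbud and Harris \cite{EH}, and the Catalan count of rational functions is Goldberg's \cite{Go}. Over $\mathbb C$, Mukhin, Tarasov and Varchenko \cite{MTV} identify the solutions with the spectrum of the Gaudin model. We know of no earlier link between these problems and Galois deformation rings.

We do not solve the component problem in general. We treat neither non-minimal $\lambda$ nor non-Wronskian $\bar\rho$, and outside the cases of Theorem~\ref{thm:comp} we obtain the ring but not an exact count.

The idea of the proof is the following. Crystallinity of a Kisin module means that a certain connection has simple poles at the $z_\sigma$. For Wronskian $\bar\rho$, the first row $f$ of the Frobenius matrix is a cyclic vector for this connection, as in the theory of opers. The other rows are then essentially the derivatives of $f$. The Hodge--Tate weights become the vanishing orders at the $z_\sigma$ of the linear series spanned by the entries of $f$, and prescribing these orders is a Schubert condition.

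\subsection{Structure and overview of the paper}
In \S\ref{sec:kisin} we recall Kisin's theory and put the monodromy condition in integral form. In \S\ref{sec:wr} we define Wronskian representations, construct a $\Gi$-deformation space that contains all their minimal lifts, and show that general triangular representations are Wronskian. The Schubert calculus is in \S\ref{sec:sch}. Theorem~\ref{thm:ring} is proved in \S\ref{sec:proof}, and Theorem~\ref{thm:comp} and Corollary~\ref{cor:cat} in \S\ref{sec:comp}.

\section{Review of Kisin theory}\label{sec:kisin}

\subsection*{Basic definitions and conventions}
Let $K_\infty$ be obtained by adjoining to $K$ a compatible system of $p$-power roots of $\pi$. Let $\PP\in W(k)[u]$ be the monic minimal polynomial of $\pi$, and put $K_0:=W(k)\ip$.

Coefficient rings $A$ are complete local noetherian $\fo$-algebras with finite residue field. A \emph{point} of $A$ is a map to the ring of integers $\fo'$ of a finite extension of $E$. If $A$ is $\fo$-flat, it embeds in the product of its finite flat quotients. If it is also reduced, an element that vanishes at all points is zero. All our constructions commute with enlarging $E$.

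Put $\Sig_A:=(W(k)\otimes A)[[u]]=\prod_jA[[u]]$. We index the factors cyclically, so that Frobenius is given by $\vphi(x)_j=x_{j-1}(u^p)$. A prime denotes $d/du$. An element or a matrix is \emph{truncated} if it is polynomial in $u$ of degree $<ep$.

Let $C\in\Mat_n(\Sig_A)$ have residually non-zero determinant in each factor. It defines a module $\gM$ with basis $\mathbf e$ and $\vphi(\mathbf e)=\mathbf eC$, and a change of basis replaces $C$ by $G^{-1}C\vphi(G)$. We write $\T(C)$ for the representation of $\Gi$ over $A$ attached \emph{contravariantly} to the resulting \'etale $\vphi$-module. We say that $C$ has \emph{height $\le h$} if $\PP^hC^{-1}\in\Mat_n(\Sig_A)$.

\subsection{The monodromy condition}
For a matrix $b$ put
\[
N(C,b):=\PP\cdot(u^{p-1}Cb-C')C^{-1},\qquad\theta:=p/\vphi(\PP).
\]
For invertible $U$ we have $N(UC,b)=UN(C,b)U^{-1}-\PP U'U^{-1}$.

Let $A$ be finite flat over $\fo$ and let $C$ have finite height. A connection that commutes with $\vphi$ and has matrix $u^{p-1}\bb$ in the basis $\vphi(\mathbf e)$ has matrix $\Gamma=N(C,\bb)/\PP$ in the basis $\mathbf e$. The commutation with $\vphi$ says that
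\begin{equation}\label{eq:mono}
\bb=\theta\,\vphi(N(C,\bb)).
\end{equation}
The right side is $u$-adically contracting in $\bb$, so there is a unique solution over $(K_0\otimes A)[[u]]$. Let $\mathcal O$ be the ring of rigid functions on the open unit disc over $K_0$, and put $\Pi:=\prod_{i\ge0}\vphi^i(\PP/\PP(0))$.

\begin{thmsub}[Kisin]\label{thm:kisin}\hfill
\begin{enumerate}
\item A $\GK$-stable $\fo'$-lattice in a crystalline representation with weights in $[0,h]$ restricts to $\T(C)$ for some $C$ of height $\le h$. The module $\gM$ is functorial in the lattice. The exponents of the elementary divisors of $C$ at $z_\sigma$ are the $\sigma$-labelled weights.
\item Let $A$ be finite flat and let $C$ have finite height. Then $\Gamma$ has entries in $\mathcal O[1/\Pi]\otimes A$, and $\T(C)\ip$ extends to a crystalline representation of $\GK$ if and only if $\Pi\Gamma$ has no poles.
\item The ring $R^\lambda$ is reduced, $\fo$-flat and equidimensional, and $R^\lambda\ip$ is regular. A lift over a finite flat $\fo$-algebra factors through $R^\lambda$ if and only if it is crystalline with the given weights.
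\end{enumerate}
\end{thmsub}
See \cite[1.2.8, 1.3.10, 1.3.15, \S2.1]{Ki1} and \cite[2.7.7, 3.3.8]{Ki2}. In (2) it is enough that $N(C,\bb)$ has no pole at the zeros of $\PP$. Indeed, $C$ is invertible at the zeros of $\vphi^i(\PP)$ for $i\ge1$, and \eqref{eq:mono} propagates the condition to them.

\subsection{Restriction to $\Gi$}
From now on $\bar\rho$ is cyclotomic-free. The next lemma is of a standard kind; compare \cite[\S3]{LLLM}. It replaces the two claims about lattices and their reductions in \cite[\S5]{Kim}.

\begin{lemsub}\label{lem:res}
Let $U,V$ be finite $\fo[\GK]$-modules whose Jordan--H\"older factors occur in $\bar\rho$. Restriction to $\Gi$ is bijective on $\Hom(U,V)$ and injective on $\Ext^1(U,V)$. In particular, a lift of $\bar\rho$ is determined by its restriction.

Moreover, let $T$ be a lift of $\bar\rho|_{\Gi}$ over a finite flat $A$, and suppose that the $E$-linear representation $T\ip$ extends to $\GK$. Then $T$ is $\GK$-stable and is a lift of $\bar\rho$ over $A$.
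\end{lemsub}
\begin{proof}
By the five lemma we may take $U$ and $V$ simple. They are then tame, and $\Gi$ surjects onto the tame quotient of $\GK$, which settles $\Hom$. It remains to treat $H^1$ of $\Hom_\F(U,V)$. Over $\overline\F$ this representation is a sum of inductions of characters from unramified extensions, and none of these characters is cyclotomic. By \cite[Lemma~5.4.2]{GLS}, restriction to the Kummer tower is injective on $H^1$ of a non-cyclotomic character. We conclude by Shapiro's lemma.

A simple $\Gi$-submodule of $V$ is isomorphic to the restriction of a factor of $\bar\rho$, so it is $\GK$-stable by full faithfulness. By induction every $\Gi$-submodule of $V$ is $\GK$-stable. Now choose a $\GK$-stable $\fo$-lattice $T_1$ with $p^aT_1\subset T\subset T_1$. By Brauer--Nesbitt and tameness, the factors of $T_1/p^a$ occur in $\bar\rho$. Hence $T$ is stable. By full faithfulness, $\GK$ commutes with $A$ and acts on $T/\mathfrak m_AT$ through $\bar\rho$.
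\end{proof}

\subsection{Truncating the connection}
Truncations of this kind go back to Breuil's modules, and are used for ramified fields in \cite{BLL}. Put
\[
\cS_A:=\Sig_A[[t]]/(pt-\PP^p),\qquad \delta:=(\vphi(\PP)-\PP^p)/p\in\Sig_A^\times .
\]
By Weierstrass division, every element of $\cS_A$ is uniquely of the form $b+tb_1$ with $b$ truncated. We have $\theta=(t+\delta)^{-1}\in\cS_A^\times$, and $\vphi$ extends to $\cS_A$ by $\vphi(t)=p^{p-1}\theta^{-p}$.

If $A$ is finite flat, then $\cS_A\ip\subset(K_0\otimes A)[[u]]$ is the ring of bounded functions on the disc $|u|^{ep}<|p|$. This ring contains $\mathcal O$ and $\vphi(\Pi)^{-1}$. So in the crystalline case $\bb=p\vphi(\Gamma)$ has entries in $\cS_A\ip$.

Let $C$ have height $\le p-2$, and put $C^*:=\PP^{p-2}C^{-1}$. Then
\[
N(C,b+tb_1)=N(C,b)+p^{-1}\PP^3u^{p-1}Cb_1C^* .
\]
The last term has no pole, and \eqref{eq:mono} for $\bb=b+tb_1$ becomes
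\begin{equation}\label{eq:trunc}
b+tb_1=\theta\,\vphi(N(C,b))+p^2\Psi(b_1),\qquad \Psi(b_1):=\theta^{-2}\vphi(u^{p-1}Cb_1C^*).
\end{equation}

\begin{lemsub}\label{lem:rigid}
Let $\bar C\in\Mat_n(\Sig_\F)$ have height $\le p-2$, with $\T(\bar C)\cong\bar\rho|_{\Gi}$. Suppose that $X,\beta\in\Mat_n(\Sig_\F)$ satisfy
\[
X=u^{e+p-1}\bar C\beta\bar C^{-1},\qquad\beta\equiv\delta^{-1}\vphi(X)\bmod u^{ep}.
\]
Then $\beta\equiv0\bmod u^{ep}$.
\end{lemsub}
\begin{proof}
Put $\Phi(X):=\delta^{-1}u^{e+p-1}\bar C\vphi(X)\bar C^{-1}$. The height bound gives $\Phi(X)\equiv X\bmod u^{3e}$. It also shows that $\Phi$ maps $u^a\Mat_n$ into $u^{a+1}\Mat_n$ for $a\ge e$. So $X_\infty:=\lim\Phi^i(X)$ exists, is fixed by $\Phi$, and is congruent to $X$ mod $u^{3e}$.

The matrix $uX_\infty$ is a morphism from the $\vphi$-module of $\bar C$ to that of $\delta^{-1}u^e\bar C$. The rank one module $\delta^{-1}u^e$ is isomorphic to the reduction of $p\PP/\PP(0)$, which corresponds to the cyclotomic character \cite[\S2.2]{Kim}. So we obtain a $\Gi$-map $\bar\rho(1)\to\bar\rho$, which must vanish. Thus $u^{3e}$ divides $X$, and the lemma follows.
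\end{proof}

\begin{lemsub}\label{lem:int}
Let $C$, of height $\le p-2$, come from a crystalline lift of $\bar\rho$ over $\fo'$, and write $\bb=b+tb_1$. Then $\bb\in\Mat_n(\cS_{\fo'})$ and $N(C,b)\in\Mat_n(\Sig_{\fo'})$. The reductions satisfy $\bar b\equiv\delta^{-1}\vphi(N(\bar C,\bar b))\bmod u^{ep}$.
\end{lemsub}
\begin{proof}
We may take $\fo'=\fo$. Let $a\ge0$ be least such that $\varpi^a\bb$ is integral. The matrix $\varpi^aN(C,b)$ has no poles and becomes integral after multiplication by a power of $\PP$, so it is integral. Let $X$ be its reduction.

By \eqref{eq:trunc}, the reduction of $\varpi^a\bb$ in $\Mat_n((\Sig_\F/u^{ep})[[t]])$ is $\theta\vphi(X)$. If $a>0$, then $X$ and the reduction $\beta$ of $\varpi^ab$ satisfy the hypotheses of Lemma~\ref{lem:rigid}. Hence $\vphi(X)\equiv0\bmod u^{ep}$, so $\varpi^a\bb$ reduces to zero, contrary to the choice of $a$. So $a=0$, and the congruence is \eqref{eq:trunc} modulo $(\varpi,t)$.
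\end{proof}

\section{$\Gi$-deformations of Wronskian representations}\label{sec:wr}

\subsection{Wronskian matrices}
Let $\kappa$ be a field and $B\in\Mat_n(\kappa[[v]])$. Assume either that $\kappa$ has characteristic $0$, or that it has characteristic $p$ and $v^{p-1}$ divides $B$. For a row vector $f\in\kappa[[v]]^n$ put $\nabla f:=df/dv-fB$ and $w(f):=\det(\nabla^if)_{0\le i<n}$. We say that $f$ has \emph{ramification $\ge\alpha$} if
\begin{equation}\label{eq:sch}
\rk\bigl((\nabla^if)(0)\bigr)_{0\le i<d_l(\alpha)}\le l-1\qquad(1\le l\le n).
\end{equation}
In characteristic $0$ we pass to a horizontal basis, so that $B=0$. In both cases $(\nabla^if)(0)$ is then the ordinary derivative for $i\le p-2$. So \eqref{eq:sch} says that $\ord f_l\ge d_l(\alpha)$ for all $l$, after a constant change of basis. We say that the ramification is \emph{exactly $\alpha$} if equality holds for all $l$.

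\begin{lemsub}\label{lem:wr}
Let $f$ have ramification $\ge\alpha$. Then $\ord w(f)\ge|\alpha|$, with equality if and only if the ramification is exactly $\alpha$. In that case the vectors $v^i\nabla^if$ for $0\le i<n$ form a basis of the $v\nabla$-stable lattice $L_0:=\bigoplus_lv^{d_l(\alpha)}\kappa[[v]]$.

Conversely, in characteristic $0$, if these vectors span a lattice with elementary divisors $v^{d_l(\alpha)}$, then $f$ has ramification exactly $\alpha$.
\end{lemsub}
\begin{proof}
The operator $v\nabla$ preserves $L_0$ and acts on $L_0/vL_0$ diagonally, with the distinct eigenvalues $d_l(\alpha)$. Also $v^i\nabla^i$ is a monic polynomial of degree $i$ in $v\nabla$. The first assertions follow by a Vandermonde determinant. For the converse, the entries of $f$ are linearly independent since $w(f)\ne0$. The same computation identifies the orders occurring in their span with the exponents of the elementary divisors.
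\end{proof}

For $f\in\Sig_A^n$ and $b\in\Mat_n(\Sig_A)$ we take $\nabla f=f'-u^{p-1}fb$, and let $\Wr(f,b)$ be the matrix with rows $\PP^i\nabla^if$ for $0\le i<n$. Applying $\nabla$ to the rows of $C$ gives
\begin{equation}\label{eq:rows}
\PP\nabla C=-N(C,b)\,C .
\end{equation}
So $N(C,b)$ is integral if and only if the row module of $C$ is stable under $\PP\nabla$. In that case it contains the rows of $\Wr(f,b)$ for each of its elements $f$, because $\PP^{i+1}\nabla^{i+1}=(\PP\nabla-i\PP')\PP^i\nabla^i$.

\subsection{Wronskian representations}\label{ss:def}
\begin{defnsub}\label{def:wr}
We say that $\bar\rho$ is \emph{Wronskian of weight $\nu$} if there are $\bar C,\bar b\in\Mat_n(\Sig_\F)$ with $\T(\bar C)\cong\bar\rho|_{\Gi}$ such that the following hold, where $\bar f$ is the first row of $\bar C$.
\begin{enumerate}
\item[(W1)] Each $\bar f_j$ has ramification exactly $\nu_j$ at $u=0$.
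\item[(W2)] $\bar C=\bar U\Wr(\bar f,\bar b)$ with $\bar U\in\GL_n(\Sig_\F)$.
\item[(W3)] $N(\bar C,\bar b)$ is integral and $\bar b\equiv\delta^{-1}\vphi(N(\bar C,\bar b))\bmod u^{ep}$.
\end{enumerate}
\end{defnsub}

By Lemma~\ref{lem:wr} we have $\ord\det\bar C_j=|\nu_j|+e\binom n2$, and $\bar C_j^{-1}$ has a pole of order at most $(e-1)(n-1)+d_n(\nu_j)\le e(p-2)$. So $\bar C$ has height $\le p-2$. Consequently (W1)--(W3) are unaffected if $\bar C$ or $\bar b$ is changed by a multiple of $u^{ep}$.

Such a change of $\bar C$ is achieved by a change of basis, because $G\mapsto\bar C\vphi(G)\bar C^{-1}$ is contracting on $u^{2e}\Mat_n(\Sig_\F)$. This is the successive approximation of \cite[\S3]{Kim}. We therefore take $\bar C$ and $\bar b$ truncated. Let $\overline\gM$ be the module defined by $\bar C$.

\begin{lemsub}\label{lem:max}
Every finitely generated $\vphi$-stable submodule of $\overline\gM[\frac1u]$ lies in $\overline\gM$. If a crystalline lift of $\bar\rho$ has non-negative weights, their sum over all $\sigma$ is at least $\sum_j(|\nu_j|+e\binom n2)$. If equality holds, the Kisin module of the lift reduces to $\overline\gM$.
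\end{lemsub}
\begin{proof}
Let $m$ be a column vector with a pole of order $a\ge1$ in the factor $j-1$. In the factor $j$ we have $\vphi(m)=u^{-pa}(m_0+O(u^p))$ with $0\ne m_0\in\F^n$. By (W1), $\ord(\bar f_jm_0)\le p-2$. So the first coordinate of $\bar C\vphi(m)$ has a pole of order at least $pa-p+2>a$. Iterating gives unbounded poles, which proves the first assertion.

The reduction of the Kisin module of a lift therefore has matrix $G^{-1}\bar C\vphi(G)$ with $G$ integral. The total order of its determinant is the sum of the weights. It exceeds that of $\bar C$ by $(p-1)\sum_j\ord\det G_j$.
\end{proof}

\subsection{The deformation space}\label{ss:space}
Let $D_\infty^\Box$ be the functor of all lifts of $\bar\rho|_{\Gi}$. It is represented by a profinite ring which is not noetherian. Let $\cD\subset D_\infty^\Box$ consist of the lifts whose \'etale $\vphi$-module has a $\vphi$-stable free $\Sig_A$-lattice lifting $\overline\gM$.

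Let $\cA$ be the functor of pairs $(C,\iota)$, where $C$ is a truncated lift of $\bar C$ and $\iota$ is a basis of $\T(C)$ lifting the standard one. It is represented by a power series ring $R_\cA$ over $\fo$.

\begin{propsub}\label{prop:amb}
The subfunctor $\cD$ is closed, and $\cA\to\cD$ is formally smooth. If $\lambda$ is minimal, restriction to $\Gi$ defines a closed immersion $\Spf R^\lambda\to\cD$.
\end{propsub}
\begin{proof}
Over an artinian ring, a lattice as above is a successive extension of copies of $\overline\gM$. By Lemma~\ref{lem:max} and d\'evissage it is the largest finitely generated $\vphi$-stable submodule, so it is unique. Lattices therefore glue over fiber products, and $\cD$ satisfies Schlessinger's conditions (H1), (H2) and (H4).

A first order deformation $\bar C+\epsilon X$ may be changed by adding $G\bar C-\bar C\vphi(G)$ to $X$. By the contraction above, these elements include all of $u^{ep}\Mat_n(\Sig_\F)$. So $\cA\to\cD$ is surjective on tangent spaces. Hence $\cD$ is representable and, as $\cA$ is formally smooth, so is $\cA\to\cD$.

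A monomorphism of pro-representable functors is a closed immersion. This applies to $\cD\to D_\infty^\Box$, and by Lemma~\ref{lem:res} to $\Spf R^\lambda\to D_\infty^\Box$. Every point of $R^\lambda$ lies in $\cD$ by Lemma~\ref{lem:max}. Since $R^\lambda$ is reduced and flat, the second map factors through the first.
\end{proof}

We define $\widetilde R$ by $\Spf\widetilde R=\cA\times_\cD\Spf R^\lambda$. It is a quotient of $R_\cA$ and a power series ring over $R^\lambda$.

\subsection{Triangular representations}
Choose one $\sigma_j|j$ for each $j$. Put $\tilde\nu_{\sigma_j}:=\nu_j$, and $\tilde\nu_\sigma:=0$ for the other $\sigma$.

\begin{propsub}\label{prop:tri}
Assume that $e\ge2$. Let $\chi_1,\dots,\chi_n$ be crystalline characters, where $\chi_i$ has weights $d_i(\tilde\nu_\sigma)$. Assume that $\bigoplus\bar\chi_i$ is cyclotomic-free and that $\bar\chi_i\ne\bar\chi_{i+1}$. Then there are hyperplanes $H_{i,j}\subset\Ext^1_{\GK}(\bar\chi_i,\bar\chi_{i+1})$ with the following property. If $\bar\rho$ is upper triangular with diagonal $\bar\chi_n,\dots,\bar\chi_1$, and its successive extension classes lie in no $H_{i,j}$, then $\bar\rho$ is Wronskian of weight $\nu$.
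\end{propsub}
\begin{proof}
First let $\bar\rho$ be any triangular representation with this diagonal. The relevant groups $H^2$ vanish, so it has a triangular lift with diagonal $\chi_n,\dots,\chi_1$. This lift is crystalline, because $H^1_f=H^1$ for a representation with positive weights and vanishing $H^2$. Let $\gM$ be its Kisin module.

Let $\gM_r\to\gM$ correspond to the quotient of rank $r$, and let $m\in\bigwedge^r\gM$ be the image of a generator of $\bigwedge^r\gM_r$. Put $\Delta_r:=\prod_\sigma(u-z_\sigma)^{d_1(\tilde\nu_\sigma)+\dots+d_r(\tilde\nu_\sigma)}$, factor by factor. Then $\vphi(m)$ is a unit times $\Delta_rm$, while $\vphi$ is divisible by $\Delta_r$ on all of $\bigwedge^r\gM$. So $\infty>\ord\bar m_j\ge p\ord\bar m_{j-1}$ for all $j$, and these orders vanish. Hence each $\gM_r$ is a direct summand.

We may thus take $C$ upper triangular, with diagonal entries $C_{ii}$ depending only on the $\chi_i$. The $i\times i$ minors are divisible by $\Delta_i$, so $\xi:=\bar C_{i,i+1}/\bar C_{ii}$ is integral. The solution $\bb$ of \eqref{eq:mono} is upper triangular. By Lemma~\ref{lem:int}, $\bar N:=N(\bar C,\bar b)$ is integral and upper triangular, and (W3) holds. The diagonal of $\bar N$ is divisible by $u^{e-1}$.

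Fix $i$, and put $a:=\bar C_{i+1,i+1}/\bar C_{ii}$. Then $\ord a_j=s_j+e$, where $s_j:=d_{i+1}(\nu_j)-d_i(\nu_j)-1\le p-3$. Direct computation gives
\[
\bar N_{i,i+1}=-u^ea^{-1}\bigl(\xi'+O(u^{p-1})\bigr).
\]
So $\xi$ lies in the space $\Xi\subset\Sig_\F$ of elements whose $j$th factor has no terms $u,\dots,u^{s_j}$. The entry $\bar N_{i,i+1}$ is a unit exactly when the coefficient $\ell_j(\xi)$ of $u^{s_j+1}$ in $\xi_j$ is non-zero for all $j$.

The $i$th extension class, restricted to $\Gi$, depends linearly on $\xi$. It vanishes on the image $I$ of the map $x\mapsto\vphi(x)-ax$ on $\Sig_\F$. We have $I\subset\Xi$ and $\ell_j(I)=0$. This map is injective since $\bar\chi_i\neq\bar\chi_{i+1}$, and it carries $u^M\Sig_\F$ onto $au^M\Sig_\F$ for large $M$. So $I$ has codimension $\sum_j(s_j+e)$ in $\Sig_\F$, and $\dim\Xi/I=[K:\Qp]$.

The space $\Ext^1_{\GK}(\bar\chi_i,\bar\chi_{i+1})$ has the same dimension. It injects into $\Ext^1_{\Gi}$, and we have just seen that it lands in the image of $\Xi/I$. So it is identified with $\Xi/I$, and we let $H_{i,j}$ be the kernel of $\ell_j$.

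Now suppose that the classes avoid the $H_{i,j}$. Then $\bar N(0)$ is strictly upper triangular with invertible superdiagonal. By \eqref{eq:rows} and Nakayama's lemma, $C=U\Wr(f,b)$ with $U$ invertible, where $f$ is the first row of $C$. This gives (W2). By Lemma~\ref{lem:wr}, $f_j$ has ramification $\nu_j$ at $z_{\sigma_j}$. The rank conditions specialize, so $\bar f_j$ has ramification $\ge\nu_j$ at $0$. The order of $\det\bar C_j$ shows that $\ord w(\bar f_j)=|\nu_j|$, and (W1) follows.
\end{proof}

\section{Generic fibers of families of Schubert intersections}\label{sec:sch}

\subsection{Covers of polydiscs}
Let $c\ge1$. We call a coefficient ring $Z$ with residue field $\F$ a \emph{cover of degree $c$} if it is $\fo$-flat and equidimensional, $Z\ip$ is Cohen--Macaulay, $(Z/\varpi)_\red$ is regular, and $Z/\varpi$ has length $c$ at its generic point. This holds for $Z$ if and only if it holds for $Z[[x]]$.

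\begin{lemsub}\label{lem:cover}\hfill
\begin{enumerate}
\item Let $Z$ be a cover of degree $c$, and let $x_1,\dots,x_m\in Z$ lift a regular system of parameters of $(Z/\varpi)_\red$. Then $Z$ is finite over $\Lambda:=\fo[[x_1,\dots,x_m]]$, the module $Z\ip$ is locally free of rank $c$ over $\Lambda\ip$, and $(Z/\varpi)_\red=\Lambda/\varpi$. Conversely, an $\fo$-flat ring with these three properties is a cover of degree $c$.
\item For $r\le m$, the maximal $\fo$-flat quotient $Z'$ of $Z/(x_1,\dots,x_r)$ is a cover of degree $c$. Its generic fiber meets every component of $\Spec Z\ip$.
\item $\Spec Z\ip$ has at most $c$ connected components. If it has $c$, the closure of each is isomorphic to $\Spec\Lambda$.
\end{enumerate}
\end{lemsub}
\begin{proof}
Finiteness follows from Nakayama's lemma. Since $Z\ip$ is Cohen--Macaulay and $\Lambda\ip$ is regular, with equal dimensions at closed points, $Z\ip$ is flat over $\Lambda\ip$. Its rank can be computed over the discrete valuation ring $\Lambda_{(\varpi)}$, and equals $c$. The converse is clear.

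For (2), $Z'\ip$ is locally free of rank $c$ over $\Lambda'\ip$, where $\Lambda':=\Lambda/(x_1,\dots,x_r)$. So $(Z'/\varpi)_\red$ is a quotient of $\Lambda'/\varpi$ of full dimension, and the converse in (1) applies. Every component of $\Spec Z\ip$ surjects onto $\Spec\Lambda\ip$, which gives the last assertion.

In (3), the components have positive ranks adding up to $c$. The closure of a component of rank one is finite and birational over the normal ring $\Lambda$.
\end{proof}

\subsection{The family}\label{ss:family}
Let $\bar f,\bar b$ be as in Definition~\ref{def:wr}, and let $\lambda$ be minimal. Truncated lifts $(f,b)$ of $(\bar f,\bar b)$ are classified by a power series ring. Divide this ring by the minors \eqref{eq:sch} which say that $f$ has ramification $\ge\lambda_\sigma$ at $z_\sigma$ for all $\sigma$. Let $Y$ be the maximal $\fo$-flat quotient of the result.

\begin{propsub}\label{prop:Y}
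If $c=0$ then $Y=0$. Otherwise $Y$ is a cover of degree $c$ and $Y\ip$ is regular. At every point of $Y$ the ramification at $z_\sigma$ is exactly $\lambda_\sigma$, and $w(f_j)$ is a unit times $q_j:=\prod_{\sigma|j}(u-z_\sigma)^{|\lambda_\sigma|}$. If all $|\lambda_\sigma|\le1$, then $Y$ is a complete intersection.
\end{propsub}
\begin{proof}
\emph{Step 1: coordinates.} In the factor $j$, write $d_l=d_l(\nu_j)$. Let $G$ be the matrix of coefficients of $u^{d_1},\dots,u^{d_n}$ in $f$, which is invertible by (W1). The conditions on $(f,b)$ are the same as those on $(fG^{-1},GbG^{-1})$. So the entries of $G$ are free variables, and we may assume that
\[
f_l=u^{d_l}+\sum_{i\notin\{d_1,\dots,d_n\}}a_{l,i}u^i .
\]
Let $y$ be the collection of the $a_{l,i}$ with $i<d_l$. There are $|\nu_j|$ of them for each $j$, and they vanish at $\bar f$. Let $x$ consist of the other $a_{l,i}$ and the coefficients of $b$.

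Give $u$ weight $1$ and $a_{l,i}$ weight $d_l-i$, and give the coefficient of $u^s$ in $b_{lm}$ weight $d_m-d_l-p-s$. Then the $l$th entry of $\nabla^if$ is homogeneous of weight $d_l-i$, and $w(f_j)$ is homogeneous of weight $|\nu_j|$. The variables $y$ have positive weights, and the variables $x$ have negative weights.

We let $x$ vary over the whole closed unit polydisc. Let $\mathcal Y$ be the maximal flat quotient of $\fo\langle x\rangle[[y]]$ on which the minors vanish. Then $Y$ is obtained from $\mathcal Y$ by completing at the residual value of $x$ and adjoining the variables $G$.

\emph{Step 2: regularity.} Consider a solution of the minors with $|x|\le1$ and $|y|<1$. By Lemma~\ref{lem:wr} in characteristic $p$, the polynomial $w(f_j)$ has exactly $|\nu_j|$ zeros in the open unit disc. By the same lemma in characteristic $0$ it is divisible by $q_j$, which has degree $|\nu_j|$. So $w(f_j)/q_j$ is a unit and the ramification is exactly $\lambda_\sigma$.

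For fixed $b$, the linear map
\[
f_j\mapsto\bigl((\nabla^if_j)(z_\sigma)\bigr)_{i\le p-2,\ \sigma|j}
\]
is surjective over $E$, by the Chinese remainder theorem. Near our solution, the minors therefore define the inverse image under a smooth map of a product of open Schubert cells. This is smooth of codimension $\sum_\sigma|\lambda_\sigma|$, which is the number of variables $y$. So $\mathcal Y\ip$ is regular at its closed points, of the same dimension as $E\langle x\rangle$. Likewise $Y\ip$ is regular. In particular both rings are reduced, and $q_j$ divides $w(f_j)$ over them.

\emph{Step 3: finiteness.} Let $w_j^0$ be the value of $w(f_j)$ at $x=0$. It is the usual Wronskian of polynomials of degrees $d_l$, and it has degree $|\nu_j|$ with unit leading coefficient. Suppose that $w_j^0$ is a multiple of $u^{|\nu_j|}$ at some $y$ over $\overline\F$. The orders at $0$ in the span of the $f_l$ are at most the $d_l$, so by Lemma~\ref{lem:wr} they equal the $d_l$. This forces $y=0$. Hence the non-leading coefficients of the $w_j^0$ generate a homogeneous ideal $\mathfrak a\subset\F[y]$ of finite colength.

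Let $\mathcal W$ be the quotient of $\fo\langle x\rangle[[y]]$ by the coefficients of the remainders of the $w(f_j)$ modulo $q_j$. Modulo $\varpi$, the terms of lowest weight in $y$ of these equations generate $\mathfrak a$. So $y$ is nilpotent in $\mathcal W/\varpi$, and $\mathcal W$ is finite over $\fo\langle x\rangle$. The same holds for its quotient $\mathcal Y$. By Step 2, $\mathcal Y\ip$ is then locally free over $E\langle x\rangle$, necessarily of constant rank.

\emph{Step 4: the rank.} We compute at $x=0$, following \cite{EH}. There $y$ is a system of coordinates on the open cell of $\prod_j\Omega^{\nu_j}$, and the minors define
\[
\prod_j\Bigl(\Omega^{\nu_j}\cap\bigcap_{\sigma|j}\Omega_{\lambda_\sigma}(z_\sigma)\Bigr).
\]
This intersection misses the other cells, where the Wronskian has too small a degree to be divisible by $q_j$. At each of its points $w_j^0$ is a unit multiple of $q_j$. So $|y|<1$ there, since otherwise rescaling $u$ would give a non-trivial zero of $\mathfrak a$.

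The fiber of $\mathcal Y\ip$ at $x=0$ is therefore the whole intersection. It is finite and Schubert varieties are Cohen--Macaulay, so its length is the intersection number $c$. Lemma~\ref{lem:cover}(1) now shows that $Y$ is a cover of degree $c$ if $c\ne0$.

Finally, if all $|\lambda_\sigma|\le1$, the only minors are the $w(f)(z_\sigma)$ with $|\lambda_\sigma|=1$. They vanish on $\mathcal W$. The ring $\mathcal W$ is finite over $\fo\langle x\rangle$ and has as many equations as variables $y$, so it is a flat complete intersection. Thus $\mathcal Y=\mathcal W$.
\end{proof}

\section{Application to crystalline deformation rings}\label{sec:proof}
We prove Theorem~\ref{thm:ring}. We first treat the connection $b$ as independent of $C$, which gives a power series ring $Z$ over $Y$. We then show that the equation \eqref{eq:mono} tying $b$ to $C$ cuts $Z$ transversally, and that it cuts out $\widetilde R$.

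\subsection{From crystalline lifts to Schubert conditions}\label{ss:points}
Let $(C,\iota)$ be a point of $\widetilde R$, with first row $f$ and with $\bb=b+tb_1$. By Lemma~\ref{lem:int}, $\bb$ and $N(C,b)$ are integral. Applying Lemma~\ref{lem:rigid} to the difference between $\bar b$ and the reduction of $b$, we see that $b$ lifts $\bar b$.

By \eqref{eq:rows}, $\Wr(f,b)$ is an integral left multiple of $C$, and by (W2) the multiplier is invertible. So $\Wr(f,b)$ has elementary divisors $(u-z_\sigma)^{d_l(\lambda_\sigma)}$ at $z_\sigma$. By Lemma~\ref{lem:wr}, $(f,b)$ is a point of $Y$. In particular $R^\lambda=0$ if $c=0$. We assume from now on that $c\ne0$.

\subsection{The ring $Z$}
By Proposition~\ref{prop:Y}, the determinant of $\Wr(f,b)$ over $Y$ is a unit times a distinguished polynomial. Divisibility by such a polynomial can be tested at the points of $Y$. So Lemma~\ref{lem:wr} shows that $\Wr(f,b)$ has height $\le p-2$, and that its row module $L$ is stable under $\PP\nabla$.

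The matrix $\Wr(f,b)$ stays injective over the residue field, so $\Sig_Y^n/L$ is finite free over $Y$. Hence $L/\PP^p\Sig_Y^n$ is a direct summand of the $Y$-module $(\Sig_Y/\PP^p)^n$ of truncated rows.

Let $Z$ classify the triples $(C,\iota,b)$ such that $(C,\iota)\in\cA$, the pair $(f,b)$ is classified by $Y$ (where $f$ is the first row of $C$), and the other rows of $C$ lie in $L$. By the previous paragraph $Z$ is a power series ring over $Y$, and so a cover of degree $c$. Over $Z$ we have $C=U\Wr(f,b)$, where $U$ is invertible by (W2). So $C^*$ and $N(C,b)$ are integral.

\subsection{The monodromy equation}
There is a unique $b_1\in\Mat_n(\cS_Z)$ such that
\[
g:=b+tb_1-\theta\,\vphi(N(C,b))-p^2\Psi(b_1)
\]
is truncated. Indeed, the part of this equation that is divisible by $t$ expresses $b_1$ as the fixed point of a $p$-adic contraction. The formation of $b_1$ and $g$ commutes with base change, and
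\begin{equation}\label{eq:g}
g\equiv b-\delta^{-1}\vphi(N(C,b))\bmod(p,u^{ep}).
\end{equation}
By (W3), the coefficients of $g$ lie in the maximal ideal of $Z$. Let $Z'$ be the maximal $\fo$-flat quotient of $Z/(g)$.

\begin{claimsub}\label{clm:trans}
The coefficients of $g$ form part of a regular system of parameters of $(Z/\varpi)_\red$.
\end{claimsub}
\begin{proof}
The scheme $\Spec(Z/\varpi)_\red$ is the locus $y=0$, on which $b$ is unconstrained. For a truncated $\beta\in u^s\Mat_n(\Sig_\F)$ we define a tangent vector to it. Take $f=\bar f$ and $b=\bar b+\epsilon\beta$, let $C$ be the truncation of $\bar U\Wr(\bar f,b)$, and choose any $\iota$. The first row of $\bar U$ is $(1,0,\dots,0)$, so the first row of $C$ is indeed $\bar f$.

Work in one factor, with $L_0$ as in Lemma~\ref{lem:wr}. Since $d_n(\nu_j)\le p-2$, the matrix of $u\nabla$ on $L_0\otimes\F[\epsilon]$ differs from its value at $\epsilon=0$ by a multiple of $\epsilon u^{s+2}$. The same then holds for the basis $(u^i\nabla^if)_{i<n}$, and for the integral coefficients $a_i$ in the relation
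\[
u^n\nabla^nf=\sum_{i<n}a_iu^i\nabla^if .
\]
The rows $r_i:=u^{ei}\nabla^if$ satisfy
\[
u^e\nabla r_i=ei\,u^{e-1}r_i+r_{i+1},\qquad r_n=\sum_{i<n}a_iu^{(e-1)(n-i)}r_i .
\]
By \eqref{eq:rows}, the $\epsilon$-part of $N(\Wr(f,b),b)$ is therefore divisible by $u^{s+2}$.

We have $C=U\Wr(f,b)$ with $U\equiv\bar U\bmod u^{2e}$. So $N(C,b)$ is congruent mod $u^e$ to the conjugate of $N(\Wr(f,b),b)$ by $\bar U$. By \eqref{eq:g}, the value of $dg$ on our tangent vector is congruent to $\beta$ modulo $(u^{s+1},u^{ep})$. Since $s$ and $\beta$ are arbitrary, $dg$ is surjective.
\end{proof}

\begin{claimsub}\label{clm:iso}
The map $R_\cA\to Z'$ induces an isomorphism $\widetilde R\cong Z'$.
\end{claimsub}
\begin{proof}
Consider a tangent vector to $Z/(g)$ with trivial image in $\cA$. It has $C=\bar C$ and $b=\bar b+\epsilon\beta$, and $N(C,b)$ is integral. By \eqref{eq:g} and Lemma~\ref{lem:rigid}, $\beta=0$. So $R_\cA\to Z'$ is surjective.

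By \S\ref{ss:points}, each point of $\widetilde R$ gives a point of $Z$, and $g$ vanishes there by \eqref{eq:trunc}. Since $\widetilde R$ is reduced and flat, it is a quotient of $Z'$.

Conversely, let $A$ be a finite flat quotient of $Z'$. Over $A$, the matrix $b+tb_1$ solves \eqref{eq:mono}, so it equals $\bb$. Thus $N(C,\bb)$ has entries in $\cS_A\ip$, and has no pole at the zeros of $\PP$. By Theorem~\ref{thm:kisin}, $\T(C)\ip$ extends to a crystalline representation. Its weights can be read off at the points of $A$, and they are the $d_l(\lambda_\sigma)$ by Proposition~\ref{prop:Y} and Lemma~\ref{lem:wr}. By Lemma~\ref{lem:res}, $(\T(C),\iota)$ is a lift of $\bar\rho$. So $R_\cA\to A$ factors through $\widetilde R$. As $Z'$ embeds in the product of all such $A$, it is a quotient of $\widetilde R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ring}}
By Claim~\ref{clm:trans} and Lemma~\ref{lem:cover}(2), $Z'$ is a cover of degree $c$. By Claim~\ref{clm:iso} it is a power series ring over $R^\lambda$. So $R^\lambda$ is a cover of degree $c$, and Lemma~\ref{lem:cover}(1) gives part (1).

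If all $|\lambda_\sigma|\le1$, then $Z$ is a complete intersection. The element $\varpi$ and the coefficients of $g$ are part of a system of parameters, so they form a regular sequence. Hence $Z/(g)$ is a flat complete intersection. It equals $Z'$, and part (2) follows. \qed

\section{Connected components}\label{sec:comp}
The upper bound $c$ and the last sentence of Theorem~\ref{thm:comp} follow from Lemma~\ref{lem:cover}(3). The generic fibers of $R^\lambda$ and $Y$ are regular, so adjoining formal variables does not change their sets of connected components.

\subsection{Proof of Theorem~\ref{thm:comp}(1)}
By Lemma~\ref{lem:wr} and the degree of the Wronskian, $\overline\Omega$ lies in the open cells of all the Schubert varieties that define it. On $\overline\Omega$ the polynomials $w^0_j$ are prescribed, so it is finite by Step 3 of Proposition~\ref{prop:Y}. Its length is therefore $c$. Enlarge $E$ so that all its points are rational.

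Let $\Lambda_0$ be the completed ring of the variables $(G,x)$, so that $Y$ is finite over $\Lambda_0$. In the factor $j$ put $u=z_jv$, and divide each variable of weight $m$ by $z_j^m$. Let $\eta$ and $\xi$ be the variables obtained in this way from $y$ and $x$. The weights of $x$ are negative, so $\xi\in\varpi\Lambda_0$.

By homogeneity, each minor at $z_\sigma$ in $(x,y)$ is a power of $z_j$ times the same minor at $z_\sigma/z_j$ in $(\xi,\eta)$. The latter minors define a closed subscheme of $\Spec\Lambda_0[\eta]$ whose closed fiber is $\overline\Omega$. Near a point $\bar\eta\in\overline\Omega$, this subscheme is the inverse image of a product of open Schubert cells. So it is cut out by as many equations as there are variables $\eta$. Since $\bar\eta$ is isolated in its fiber, the completed local ring $Y_{\bar\eta}$ is finite flat over $\Lambda_0$, and it is non-zero.

The map $\Lambda_0[\eta]\to\prod_{\bar\eta}Y_{\bar\eta}$ is surjective by Nakayama's lemma. So we obtain a surjection
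\[
Y\ip\longrightarrow\prod_{\bar\eta}Y_{\bar\eta}\ip .
\]
The schemes $\Spec Y_{\bar\eta}\ip$ are thus disjoint non-empty unions of components of the regular scheme $\Spec Y\ip$. By Lemma~\ref{lem:cover}(2), each has non-empty inverse image in $\Spec Z'\ip$. With Claim~\ref{clm:iso} this gives the lower bound, and the bijection when $\overline\Omega$ has $c$ points.

Finally, suppose that $\nu_j=(r,\dots,r)$. Then $\Omega^{\nu_j}$ is the Grassmannian of $n$-planes in the polynomials of degree $<n+r$, on which $\mathrm{PGL}_2$ acts. The complex $e$th roots of unity lie on a circle, so this action moves them to the real line. By \cite[Corollary~6.3]{MTV}, a zero-dimensional intersection of Schubert varieties $\Omega_\alpha(z)$ at distinct real points is transversal. So our intersection is reduced over $\mathbb Q(\mu_e)$, and hence modulo all but finitely many primes. For given $n$, $e$ and $r$ there are only finitely many such Schubert problems. \qed

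\subsection{Proof of Theorem~\ref{thm:comp}(2)}
The crystalline stack of weight $\lambda$ is a $p$-adic formal algebraic stack, flat and of finite type over $\fo$, and the crystalline deformation rings are versal rings for it \cite[\S4.8]{EG}. Choose a smooth affine chart $\Spf A$ with a closed point $x$ above $\bar\rho$. We enlarge $E$ when necessary to make closed points rational. The completions of $A$ agree with crystalline deformation rings up to formal variables, so they have the properties in Theorem~\ref{thm:kisin}(3).

By Theorem~\ref{thm:ring}, $\widehat A_x$ is a cover of degree $c$. So only one component of the special fiber passes through $\bar\rho$. After shrinking the chart, $(A/\varpi)_\red$ is smooth and irreducible, with \'etale coordinates given by $s_1,\dots,s_m\in A$. Moreover $A/\varpi$ has length $c$ at its generic point $\mathfrak q$. For every closed point $x'$, the ring $\widehat A_{x'}$ is then a cover of degree $c$. It is finite over the corresponding completion $\Lambda$ of $\fo\langle s\rangle$.

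Let $M$ be the module of continuous differentials of $A$ over $\fo\langle s\rangle$. The ring $\widehat A_x$ is reduced, and finite and torsion-free over a domain of characteristic $0$, so it is generically \'etale over it. Hence $M$ vanishes at the minimal primes of the one-dimensional ring $A_{\mathfrak q}$. It follows that $p^ahM=0$ for some $a$ and some $h\notin\mathfrak q$.

If $h(x')\ne0$, then $\widehat A_{x'}\ip$ is finite \'etale of degree $c$ over $\Lambda\ip$. As $c<p$, its Galois closure has degree prime to $p$. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, the cover splits after adjoining a root of $\varpi$ to $E$ and making an unramified extension. So it has $c$ geometric components. The image of $\{h\ne0\}$ is the required dense open subset. \qed

\subsection{Proof of Corollary~\ref{cor:cat}}
Here $\lambda_\sigma=(1,0)$ for all $\sigma$. The multiplicity of $\det^r$ in the $2r$th tensor power of the standard representation of $\GL_2$ is the $r$th Catalan number. The $j$th factor of $\overline\Omega$ consists of the pencils of polynomials of degree $\le r+1$ with Wronskian proportional to $v^e-1$. These are the rational functions in the statement, so Theorem~\ref{thm:comp}(1) gives the count.

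Suppose that a lift had a non-zero unramified quotient. Then $\overline\gM$ would contain an element $m$, non-zero in each factor, with $\vphi(m)$ a unit multiple of $m$. But $u^r$ divides $\bar C$ by (W1) and (W2), so $\ord m_j\ge r+p\ord m_{j-1}$ for all $j$. This is impossible.

For $e=4$, take $f_1=v^2+y_1v+y_2$ and $f_2=v^3+y_3v+y_4$. Their Wronskian is
\[
v^4+2y_1v^3+(3y_2-y_3)v^2-2y_4v+(y_2y_3-y_1y_4).
\]
It equals $v^4-1$ exactly when $y_1=y_4=0$, $y_3=3y_2$ and $3y_2^2=-1$. So there are two distinct solutions for every $p\ge5$. \qed

\end{document}
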